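\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\we{{\mathbf w}}
\def\ve{{\mathbf v}}
\def\av{{\mathbf a}}
\def\ee{{\mathbf e}}
\def\fe{{\mathbf f}}
\def\nn{{\mathbf n}}
\def\F{{\mathcal F}}
\def\e{{\varepsilon}}

\begin{document}

\title{Uniform decay for plane stationary Navier--Stokes flows\\ with zero total force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guillod, Korobkov and Ren showed that every compactly supported force with zero integral drives a stationary Navier--Stokes flow in the plane which vanishes at infinity. They asked for uniform decay estimates for these flows. We prove such an estimate, with no smallness or symmetry assumption: the maximal speed on the circle of radius $r$ is square integrable against the infinite measure $dr/(r\ln r)$, with a bound depending only on the norm and the support of the force. The same integral is finite for every exterior $D$-solution with zero flux, force and limit, and for every $D$-solution that vanishes on an obstacle and at infinity.

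The main tool is a new estimate for general solutions in an annulus. If the Dirichlet integral is small and the ratio of the radii is a fixed power of the Reynolds number, then the energy flux equals the power of the force, up to an error bounded by the Dirichlet integral.
\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

This paper concerns the far field of solutions to
\begin{equation}\label{NSE}
\left\{
\begin{aligned}
&-\Delta\we+(\we\cdot\nabla)\we+\nabla p=\fe\quad\text{in }\R^2,\\
&\nabla\cdot\we=0,\\
&\we(z)\to\we_\infty=\lambda\ee_1\quad\text{as }|z|\to\infty .
\end{aligned}
\right.
\end{equation}
Here $\lambda\ge0$, the force is supported in a disk $B_R$, and $A=\|\fe\|_{H^{-1}(B_{2R})}$ is finite. We write $\F=\int\fe$ for the total force. Following Leray \cite{L}, one solves the equations in disks $B_{R_k}$, $R_k\to\infty$, with the value $\we_\infty$ on the boundary. Guillod, Korobkov and Ren \cite{GKR} proved that a subsequence of these solutions $\we_k$ converges to a $D$-solution of \eqref{NSE}$_{1,2}$, that is, a solution with finite Dirichlet integral. We call any such limit a \emph{Leray solution}. They also proved that it tends to zero at infinity if $\F=0$ and $\lambda=0$, however large the force is. Their argument is by contradiction and gives no rate. In \cite[Section 1.3]{GKR} they ask for uniform decay estimates for these solutions.

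Every exterior $D$-solution has a limit at infinity \cite{GW,Am,KPR}. If the limit is not zero, it is attained at an algebraic rate \cite{Sm,Sa}. If it is zero, the known general estimates say nothing about the rate, for two reasons.
\begin{itemize}
\item[(a)] The bound $\nabla\we=o(|z|^{-3/4}\ln|z|)$ of Gilbarg and Weinberger \cite{GW} cannot be integrated along rays.
\item[(b)] Hardy's inequality for functions with finite Dirichlet integral has the weight $|z|^{-2}\ln^{-2}|z|$. This weight is integrable at infinity, so the inequality does not distinguish a decaying field from a constant.
\end{itemize}
Symmetries that make the circular means of $\we$ vanish remove the second difficulty, see \cite{PR,G}. Algebraic rates are known for particular solutions obtained by perturbation, see \cite{Y,HW,JG,MT}. We know of no earlier decay estimate for large data without symmetry.

Our main result (Theorem~\ref{th-decay}) is such an estimate. Let $K$ be a suitable universal multiple of $A+\lambda+R^{-1}$. If $\F=0$ and $\lambda=0$, then every Leray solution satisfies
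\begin{equation}\label{main}
\int_{4R}^\infty\ \max_{|z|=r}|\we(z)|^2\,\frac{dr}{r\ln(Kr)}\le CK^2
\end{equation}
with a universal constant $C$. Thus the equations improve Hardy's inequality by a full logarithm. The measure in \eqref{main} has infinite mass, so the condition at infinity now follows from an a priori bound. In particular, the speed falls below a prescribed level on a whole circle before an explicit radius is reached.

Second, for $\F=0$ and $\lambda>0$ we give a criterion for \eqref{NSE}$_3$ that involves only an explicit bounded disk. If the flow does not nearly stop on some whole circle in that disk, then it attains the prescribed limit (Theorem~\ref{th-limit}).

Third, we consider arbitrary exterior $D$-solutions with zero flux and zero limit. The integral in \eqref{main} converges if the force vanishes, and also if the energy equality fails (Theorem~\ref{th-ext}). This covers every solution that adheres to a fixed obstacle and vanishes at infinity (Corollary~\ref{cor-obs}).

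\subsection{Main tool: a third basic estimate}

The two basic estimates of \cite{GKR} bound increments of the velocity by the Dirichlet integral. We add an estimate for the flux $E(r)$ of energy through the circle $|z|=r$. Let $\we$ solve the unforced system in the annulus $\rho<|z|<\sigma$, with Dirichlet integral $D$. Let $m$ be the modulus of its mean on the inner circle. If
\[
m\rho\gg1,\qquad \sigma\ge\rho\,(m\rho)^6,\qquad D\ll m^2,
\]
then Theorem~\ref{th-basic} gives a vector $\av$, close to that mean, with
\begin{equation}\label{intro-basic}
|E(\rho)-\F\cdot\av|\le CD .
\end{equation}
For a Leray solution with $\F=0$, the flux $E(\rho)$ dominates the Dirichlet integral over the whole region $|z|>\rho$. Hence a flow that is nearly uniform in one such annulus stays nearly uniform up to infinity. A flow that tends to zero must therefore spend a Dirichlet integral of order $m^2$ in each of these annuli. Summing these contributions gives \eqref{main}.

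For an infinite annulus, the relation between energy flux and force is the energy equality used in \cite[Section 6]{GKR}, where it is derived from the asymptotics of \cite{Sm,Sa}. What is new in \eqref{intro-basic} is that the annulus has polynomial length and that nothing is assumed outside it. A power of the Reynolds number $m\rho$ is necessary here (Remark~\ref{rem-sharp}).

The proof does not use the Oseen tensor. We first confine the vorticity to a wake by an enstrophy inequality whose weights depend on the stream function. Such weights appear in Korobkov and Ren \cite{KR}, and we use the inequality in the manner of Zhang \cite[Lemma 2.3]{Z}; see also \cite{SZ}. It follows that the Bernoulli pressure is close to a constant in $L^2$. The classical complex form of the equations then expresses the square of the velocity as a Beurling transform of the Bernoulli pressure and the vorticity, plus a holomorphic function.

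\subsection{Open problems and discussions}

This paper does not settle the solvability of \eqref{NSE} for arbitrary $\fe$ and $\lambda$, or the corresponding problem for flow past an obstacle. A recent energy criterion for the latter is given in \cite{Z}. Nor do we decide whether the solutions in Corollary~\ref{cor-obs} must vanish identically, a question going back to Amick \cite{Am}.

The decay in \eqref{main} is slow, and it holds in the mean with respect to the radius. We do not claim that it is optimal. The slowest behaviour suggested by the formal and numerical studies \cite{GuW,JG} is $|z|^{-1/3}$. We do not know whether some algebraic rate, or a uniform rate valid at every radius, holds for general data.

\subsection{Organization of the paper}

Section~\ref{sec-pre} collects notation and known facts. The third basic estimate is proved in Section~\ref{sec-basic}, and the uniform decay in Section~\ref{sec-decay}. Section~\ref{sec-limit} contains the criterion for the limiting velocity. Section~\ref{sec-ext} treats general exterior solutions.

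\section{Preliminaries}\label{sec-pre}

\subsection{Notations}

We write $z=(x,y)=x+iy$, $S_r=\partial B_r$ and $\Omega_{r_1,r_2}=\{r_1<|z|<r_2\}$. The outward normal to $S_r$ is $\nn$, the mean of $\we$ over $S_r$ is $\bar\we(r)$, and
\[
D(r_1,r_2)=\int_{\Omega_{r_1,r_2}}|\nabla\we|^2 .
\]
The letter $C$ denotes positive universal constants.

By a \emph{solution in} $\Omega_{r_1,r_2}$ we mean a solution of \eqref{NSE}$_{1,2}$ with $\fe=0$ that is smooth in the closed annulus and has zero flux, $\int_{S_r}\we\cdot\nn\,ds=0$. It has a single-valued stream function $\psi$, with $\we=(\partial_y\psi,-\partial_x\psi)$. The vorticity $\omega=\Delta\psi$ and the Bernoulli pressure $\Phi=p+\frac12|\we|^2$ satisfy
\begin{equation}\label{Phi}
\nabla\Phi=\omega\nabla\psi+(\partial_y\omega,-\partial_x\omega),\qquad \Delta\omega=\we\cdot\nabla\omega .
\end{equation}

\subsection{Properties of $D$-solutions}

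Part (a) of the next lemma is a case of the first basic estimate \cite[Section 3]{GKR}. Part (b) follows from \cite[Corollary 6]{KR}, applied in $\Omega_{r/2,2r}$.

\begin{lemma}[\cite{GKR,KR}]\label{lem-first}
Let $\we$ be a solution in $\Omega_{r_1,r_2}$.
\begin{itemize}
\item[\rm(a)] If $r_1|\bar\we(r_1)|\ge1$, then $|\bar\we(r)-\bar\we(r_1)|\le C\sqrt{D(r_1,r)}$ for $r_1\le r\le r_2$.
\item[\rm(b)] If $2r_1\le r\le r_2/2$, then $\max_{S_r}|\we-\bar\we(r)|\le C\sqrt{D(r/2,2r)}$.
\end{itemize}
\end{lemma}

The force and the energy flux of a solution are
\[
\F=\int_{S_r}\bigl(\we\,(\we\cdot\nn)+p\,\nn-\partial_\nn\we\bigr)\,ds,\qquad
E(r)=\int_{S_r}\bigl(\Phi\,\we\cdot\nn-\we\cdot\partial_\nn\we\bigr)\,ds .
\]
The vector $\F$ does not depend on $r$. For a solution of the forced system in a disk containing $B_R$, it equals $\int\fe$. Multiplying the equation by $\we$ gives
\begin{equation}\label{E-mono}
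E(r_1)-E(r_2)=D(r_1,r_2).
\end{equation}
Let $\av\in\R^2$ and $p_0\in\R$ be constants, and put $\ve=\we-\av$. Both $\we$ and $\ve$ have zero flux, and $\frac12|\we|^2-\av\cdot\we=\frac12|\ve|^2-\frac12|\av|^2$. Therefore
\begin{equation}\label{E-shift}
E(r)-\F\cdot\av=\int_{S_r}\Bigl((p-p_0)\,\ve\cdot\nn+\tfrac12|\ve|^2\,\we\cdot\nn-\ve\cdot\partial_\nn\we\Bigr)\,ds .
\end{equation}

The following enstrophy inequality is standard; compare \cite{GW} and \cite[Lemma 2.3]{Z}.

\begin{lemma}\label{lem-ens}
If $\theta$ is Lipschitz and compactly supported in $\Omega_{r_1,r_2}$, then
\[
\int\theta^2|\nabla\omega|^2\le\int\bigl(\we\cdot\nabla(\theta^2)+4|\nabla\theta|^2\bigr)\,\omega^2 .
\]
\end{lemma}

\begin{proof}
Testing the vorticity equation with $\theta^2\omega$ gives
\[
\int\theta^2|\nabla\omega|^2=\frac12\int\omega^2\,\we\cdot\nabla(\theta^2)-2\int\theta\omega\,\nabla\theta\cdot\nabla\omega .
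\]
The last term is at most $\frac12\int\theta^2|\nabla\omega|^2+2\int|\nabla\theta|^2\omega^2$.
\end{proof}

\subsection{Complex form of the equations}

Let $\partial=\frac12(\partial_x-i\partial_y)$ and $W=w_1-iw_2=2i\,\partial\psi$. Then $\bar\partial W=\frac i2\omega$, so $\bar\partial(W^2/2)=-\omega\,\partial\psi$. The first equation in \eqref{Phi} reads $\partial\Phi=\omega\,\partial\psi+i\,\partial\omega$. Adding the two identities, we get
\begin{equation}\label{complex}
\bar\partial\bigl(W^2/2\bigr)+\partial(\Phi-i\omega)=0 .
\end{equation}
The Beurling transform
\[
\mathcal Sg(z)=-\frac1\pi\,\mathrm{p.v.}\!\int_{\R^2}\frac{g(z')}{(z-z')^2}\,dx'dy'
\]
is an isometry of $L^2(\R^2;\mathbb C)$, and $\bar\partial\mathcal Sg=\partial g$ in the sense of distributions \cite[Chapter 4]{AIM}.

\subsection{The invading domain solutions}

\begin{lemma}[{\cite[Section 5]{GKR}}]\label{lem-GKR}
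There is a universal $C_0\ge1$ such that, with
\begin{equation}\label{K}
K=C_0\bigl(A+\lambda+R^{-1}\bigr),
\end{equation}
the solutions $\we_k$ in $B_{R_k}$, $R_k\ge2R$, satisfy
\[
\int_{B_{R_k}}|\nabla\we_k|^2\le K^2,\qquad \max_{R\le r\le R_k}|\bar\we_k(r)|\le K .
\]
Along a subsequence they converge to a Leray solution, weakly in $H^1_{\rm loc}(\R^2)$ and strongly in $C^1_{\rm loc}(\R^2\setminus\overline B_R)$.
\end{lemma}

The bounds in \cite{GKR} contain the term $A^{1/3}R^{-2/3}$, which we have estimated by $A+R^{-1}$. Note that $KR\ge1$.

\section{The third basic estimate}\label{sec-basic}

\begin{theorem}\label{th-basic}
There are universal constants $\e_0\in(0,1)$ and $\Lambda_0\ge1$ with the following property. Let $\we$ be a solution in $\Omega_{\rho,\sigma}$, and put $m=|\bar\we(\rho)|$ and $D=D(\rho,\sigma)$. Suppose that
\begin{equation}\label{neck}
m\rho\ge\Lambda_0,\qquad \sigma\ge\rho\,(m\rho)^6,\qquad D\le\e_0m^2 .
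\end{equation}
Then there is $\av\in\R^2$ such that
\begin{equation}\label{basic}
|\av-\bar\we(\rho)|\le C\sqrt D,\qquad |E(\rho)-\F\cdot\av|\le CD .
\end{equation}
\end{theorem}

\begin{proof}
The statement is invariant under rotations and under the scaling $\we\mapsto\tau\we(\tau\,\cdot)$, which multiplies $\F$ by $\tau$ and $D,E$ by $\tau^2$. Decreasing $\sigma$ only decreases $D$. So we may assume
\[
\bar\we(\rho)=\ee_1,\qquad \rho\ge\Lambda_0,\qquad \sigma=\rho^7,\qquad D\le\e_0 .
\]
We take $\Lambda_0$ large and $\e_0$ small as needed.

\medskip
\textsc{Step 1. Streamline coordinates.} By Lemma~\ref{lem-first},
\begin{equation}\label{close}
|\we-\ee_1|\le C\sqrt D\qquad\text{in }\Omega_{2\rho,\sigma/2}.
\end{equation}
In particular $w_1\ge\frac12$ and $|\we|\le2$ there. Normalize $\psi(2\rho,0)=0$. Integrating \eqref{close} along $S_{2\rho}$ and then along rays gives $|\psi-y|\le C\sqrt D\,|z|$ in the same annulus.

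Take a cut-off $\chi$ that is supported in $\Omega_{2\rho,\sigma/2}$, equals $1$ in $\Omega'=\Omega_{3\rho,\sigma/3}$, and satisfies $|\nabla\chi|\le C/|z|$. Define on the whole plane
\[
q=y+\chi\,(\psi-y).
\]
Then $q=\psi$ in $\Omega'$, $q(0)=0$, and $|\nabla q-\ee_2|\le C\sqrt D\le\frac1{100}$. Hence $z\mapsto(x,q)$ is a diffeomorphism of the plane with universal bi-Lipschitz bounds, and $|(x,q)-z|\le|z|/100$.

Put $Q_t=\{|x|<t,\ |q|<t\}$. In Steps 2 and 3 we consider
\[
100\rho\le t\le\rho^3,\qquad G_t=Q_{5t}\setminus\overline{Q_{t/2}} .
\]
For these $t$ we have $\Omega_{t,4t}\subset G_t\subset\Omega_{t/3,8t}\subset\Omega'$.

\medskip
\textsc{Step 2. Localization of the vorticity.} Apply Lemma~\ref{lem-ens} with a radial cut-off that equals $1$ in $\Omega_{t/3,8t}$ and is supported in $\Omega_{t/4,9t}$. This gives
\begin{equation}\label{grad-om}
\int_{G_t}|\nabla\omega|^2\le CD/t .
\end{equation}

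Next take $\theta=\alpha(x)\beta(q)$ with compact support in $\Omega'$. Since $\we\cdot\nabla q=0$ there, we have $\we\cdot\nabla(\theta^2)=2w_1\alpha\alpha'\beta^2$. Moving the negative part of this term to the left in Lemma~\ref{lem-ens}, we obtain
\begin{equation}\label{ab}
\int(\alpha\alpha')_-\,\beta^2\omega^2\le C\int\Bigl[(\alpha\alpha')_+\beta^2+(\alpha')^2\beta^2+\alpha^2(\beta')^2\Bigr]\omega^2 .
\end{equation}
Let $\alpha$ vanish outside $(-t^2,x_1)$, equal $1$ at $x=-10t$, and be linear on $[-t^2,-10t]$ and on $[-10t,x_1]$. We shall take $x_1=-t/4$ or $x_1=10t$. In both cases
\[
(\alpha\alpha')_+\le2/t^2,\qquad |\alpha'|\le1/t .
\]
Let $\beta_0(q)$ equal $1$ for $|q|\le5t$, vanish for $|q|\ge6t$, and be linear in between. Both test functions below vanish for $|z|\ge2t^2$, and $2t^2\le2\rho^6<\sigma/3$.

First choose $x_1=-t/4$ and $\beta=\beta_0$. On the support of $\theta$ we have $x\le-25\rho$, so this support lies in $\Omega'$. The bracket in \eqref{ab} is at most $C/t^2$, while $(\alpha\alpha')_-\ge1/(Ct)$ for $-5t\le x\le-t/2$. Therefore
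\begin{equation}\label{upstream}
\int_{G_t\cap\{x<-t/2\}}\omega^2\le CD/t .
\end{equation}

Now choose $x_1=10t$ and $\beta=(|q|-4\rho)_+\,\beta_0$. On the support of $\theta$ we have $|q|\ge4\rho$, so it again lies in $\Omega'$. Here $|\beta|\le6t$ and $|\beta'|\le C$. The bracket is at most $C$, while $(\alpha\alpha')_-\ge1/(Ct)$ for $|x|\le5t$. Hence $\int_{G_t}(|q|-4\rho)_+^2\,\omega^2\le CtD$, and so
\begin{equation}\label{wake}
\int_{G_t}q^2\omega^2\le C(t+\rho^2)D .
\end{equation}

By \eqref{Phi}, $|\nabla\Phi|\le2|\omega|+|\nabla\omega|$ in $G_t$. Combining \eqref{grad-om}, \eqref{upstream} and \eqref{wake}, we arrive at
\begin{equation}\label{grad-Phi}
\int_{G_t}q^2|\nabla\Phi|^2+t^2\int_{G_t\cap\{x<-t/2\}}|\nabla\Phi|^2\le C(t+\rho^2)D .
\end{equation}

\medskip
\textsc{Step 3. The Bernoulli pressure is nearly constant.} Put
\[
P_t=\{t/2<x<5t,\ |q|\le t/4\},\qquad G_t'=G_t\setminus P_t .
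\]
In the coordinates $(x,q)$, the set $G_t'$ is the dilate by $t$ of a fixed connected polygon. At each of its points either $|q|>t/4$ or $x<-t/2$. By Poincar\'e's inequality and \eqref{grad-Phi}, there is a constant $c_t$ with
\begin{equation}\label{Poinc}
\int_{G_t'}(\Phi-c_t)^2\le Ct^2\int_{G_t'}|\nabla\Phi|^2\le C(t+\rho^2)D .
\end{equation}

To cover $P_t$, note that $\int g^2\,dq=-2\int q\,gg'\,dq$ for $g\in C_c^1(\R)$, whence
\[
\int g^2\,dq\le4\int q^2(g')^2\,dq .
\]
For each $x\in(t/2,5t)$ apply this to $g=(\Phi-c_t)\zeta(q/t)$, where $\zeta\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac14,\frac14]$. Then integrate in $x$. The term containing $\partial_q\Phi$ is bounded by \eqref{grad-Phi}. The term containing $\zeta'$ is supported in $G_t'$ and is bounded by \eqref{Poinc}. Thus
\begin{equation}\label{Phi-t}
\int_{\Omega_{t,4t}}(\Phi-c_t)^2\le C(t+\rho^2)D .
\end{equation}

Let $t_j=100\rho\cdot2^j$, and let $J$ be the largest index with $t_J\le\rho^3$. For $0\le j\le J$ put
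\[
\mathcal A_j=\Omega_{t_j,t_{j+1}},\qquad b_j=\sqrt{(t_j+\rho^2)D},
\]
and let $\|\cdot\|_j$ denote the norm in $L^2(\mathcal A_j)$. We have
\begin{equation}\label{b}
b_l\le2^{|l-j|/2}\,b_j,\qquad b_j\le Ct_j\sqrt D .
\end{equation}
For $j<J$, both $c_{t_j}$ and $c_{t_{j+1}}$ approximate $\Phi$ on $\mathcal A_{j+1}$ by \eqref{Phi-t}. Hence $|c_{t_j}-c_{t_{j+1}}|\le Cb_j/t_j$. These bounds decrease geometrically, so $c=c_{t_J}$ satisfies $|c_{t_j}-c|\le Cb_j/t_j$ for all $j$. Define
\[
h=(\Phi-c-i\omega)\,\mathbf 1_{\Omega_{t_0,t_{J+1}}} .
\]
Since $\|\omega\|_j\le\sqrt{2D}$, we conclude that
\begin{equation}\label{h}
\|h\|_j\le Cb_j,\qquad 0\le j\le J .
\end{equation}

\medskip
\textsc{Step 4. The velocity is nearly constant.} Write $h_l=h\mathbf 1_{\mathcal A_l}$. If $|l-j|\le1$, then $\|\mathcal Sh_l\|_j\le\|h\|_l$, because $\mathcal S$ is an isometry. If $|l-j|\ge2$, the size of the kernel and the Cauchy--Schwarz inequality give
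\[
\|\mathcal Sh_l\|_j\le C\,\frac{t_l\,t_j}{\max(t_l,t_j)^2}\,\|h\|_l=C\,2^{-|l-j|}\|h\|_l .
\]
Summing over $l$ with the help of \eqref{b} and \eqref{h}, we find
\begin{equation}\label{Sh}
\|\mathcal Sh\|_j\le Cb_j,\qquad 0\le j\le J .
\end{equation}

By \eqref{complex}, the function
\[
H=\tfrac12(W^2-1)+\mathcal Sh
\]
is holomorphic in $\Omega_{t_0,t_{J+1}}$. From \eqref{close}, \eqref{b} and \eqref{Sh} we get $\|H\|_j\le Ct_j\sqrt D$. The mean value property then gives $|H|\le C\sqrt D$ on the circles of radii $\frac32t_0$ and $\frac32t_J$. So the Laurent coefficients of $H=\sum H_nz^n$ satisfy
\[
|H_n|\le C\sqrt D\,\bigl(\tfrac32t_J\bigr)^{-n},\qquad |H_{-n}|\le C\sqrt D\,\bigl(\tfrac32t_0\bigr)^{n}\qquad(n\ge0).
\]

From now on, fix the index $j$ with $t_j\le\rho^2<t_{j+1}$. Since $\rho$ is large, $2\le j\le J-2$. On $\mathcal A_j$ we have
\[
|H-H_0|\le C\sqrt D\,\Bigl(\frac{t_0}{t_j}+\frac{t_j}{t_J}\Bigr)\le\frac{C\sqrt D}{\rho}.
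\]
The area of $\mathcal A_j$ is at most $C\rho^4$, and $b_j\le C\rho\sqrt D$. Together with \eqref{Sh}, this yields
\[
\|W^2-1-2H_0\|_j\le C\rho\sqrt D .
\]
Define $\av=(a_1,a_2)$ by $a_1-ia_2=\sqrt{1+2H_0}$, taking the root close to $1$. Then $|\av-\ee_1|\le C\sqrt D$, which is the first inequality in \eqref{basic}. Moreover $|W+a_1-ia_2|\ge1$ by \eqref{close}. Factoring the difference of squares, we obtain
\begin{equation}\label{v}
\|\we-\av\|_j\le C\rho\sqrt D .
\end{equation}

\medskip
\textsc{Step 5. The energy flux.} Use \eqref{E-shift} with $p_0=c-\frac12|\av|^2$. On $\mathcal A_j$ we have $|p-p_0|\le|\Phi-c|+C|\ve|$. Averaging over $r\in(t_j,2t_j)$ and applying \eqref{h} and \eqref{v}, we get
\[
\frac1{t_j}\int_{t_j}^{2t_j}|E(r)-\F\cdot\av|\,dr\le\frac C{\rho^2}\int_{\mathcal A_j}\Bigl((\Phi-c)^2+|\ve|^2+|\nabla\we|^2\Bigr)\le CD .
\]
Finally, $|E(r)-E(\rho)|\le D$ by \eqref{E-mono}. This proves \eqref{basic}.
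\end{proof}

\begin{remark}\label{rem-sharp}
We have not optimized the exponent $6$ in \eqref{neck}, but it cannot be less than $1$. Consider the potential flow
\[
W=1+\delta\,\bigl(\rho^2z^{-2}+z/\sigma\bigr)
\]
with a small fixed $\delta>0$. It has $\bar\we=\ee_1$ and $D+|E(\rho)|\le C\delta^2$. Blasius' formula gives $\F=2\pi\delta^2\rho^2\sigma^{-1}\ee_1$. So \eqref{basic} fails when $\rho^2/\sigma$ is large.
\end{remark}

\section{Uniform decay of Leray solutions}\label{sec-decay}

In this section and the next, $\we$ is any Leray solution for the data $\fe,\we_\infty$, and $K$ is given by \eqref{K}. For $r\ge4R$ put
\[
d(r)=D\bigl(r/2,\ r(Kr)^6\bigr),\qquad
N(r)=\max_{z\in S_r}\ \min\bigl\{|\we(z)|,\ |\we(z)-\we_\infty|\bigr\}.
\]
If $\lambda=0$, then $N(r)$ is the maximal speed on $S_r$.

\begin{theorem}\label{th-decay}
For every force and every $\lambda\ge0$,
\begin{equation}\label{local}
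N(r)\le C\Bigl(|\F|+\frac1r+\sqrt{d(r)}\Bigr),\qquad r\ge4R .
\end{equation}
If $\F=0$, then for every $r_0\ge4R$,
\begin{equation}\label{hardy}
\int_{r_0}^\infty N(r)^2\,\frac{dr}{r\ln(Kr)}\le C\bigl(D(r_0/2,\infty)+r_0^{-2}\bigr)\le CK^2 .
\end{equation}
In that case we also have, for every $r>4R$,
\begin{equation}\label{loglog}
\min_{4R\le t\le r}N(t)\le CK\Bigl(\ln\frac{\ln(Kr)}{\ln(4KR)}\Bigr)^{-1/2}.
\end{equation}
\end{theorem}

We first show that one long annulus of nearly uniform flow controls everything outside it.

\begin{lemma}\label{lem-tail}
Let $r\ge4R$ and $m=|\bar\we(r)|$. If
\begin{equation}\label{strict}
mr>\Lambda_0\qquad\text{and}\qquad d(r)<\e_0m^2,
\end{equation}
then
\[
D(r,\infty)+|\bar\we(r)-\we_\infty|^2\le C\bigl(|\F|^2+d(r)\bigr).
\]
\end{lemma}

\begin{proof}
A subscript $k$ marks quantities computed for $\we_k$. Put $T_k=D_k(r,R_k)$. Since $\we_k=\we_\infty$ on $S_{R_k}$, formula \eqref{E-shift} gives $E_k(R_k)=\F\cdot\we_\infty$. By \eqref{E-mono},
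\begin{equation}\label{Tk}
T_k=E_k(r)-\F\cdot\we_\infty .
\end{equation}
By Lemma~\ref{lem-GKR}, $\bar\we_k(r)\to\bar\we(r)$, $d_k(r)\to d(r)$ and $|\bar\we_k(r)|\le K$. So for large $k$, the solution $\we_k$ satisfies \eqref{neck} with $\rho=r$ and $\sigma=r(Kr)^6<R_k$. Let $\av_k$ be the vector given by Theorem~\ref{th-basic}. That theorem and Lemma~\ref{lem-first}(a) yield
\begin{equation}\label{ak}
|\av_k-\bar\we_k(r)|+|\bar\we_k(r)-\we_\infty|\le C\sqrt{T_k}.
\end{equation}
From \eqref{Tk} and \eqref{basic} we now obtain
\[
T_k\le\F\cdot(\av_k-\we_\infty)+Cd_k(r)\le C|\F|\sqrt{T_k}+Cd_k(r).
\]
Hence $T_k\le C(|\F|^2+d_k(r))$. Let $k\to\infty$, using \eqref{ak} and the lower semicontinuity of the Dirichlet integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-decay}]
If \eqref{strict} fails, then $|\bar\we(r)|\le\Lambda_0/r+\sqrt{d(r)/\e_0}$. If it holds, then Lemma~\ref{lem-tail} gives $|\bar\we(r)-\we_\infty|\le C(|\F|+\sqrt{d(r)})$. In both cases Lemma~\ref{lem-first}(b) gives $\max_{S_r}|\we-\bar\we(r)|\le C\sqrt{d(r)}$, because $Kr\ge4$. This proves \eqref{local}.

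Now let $\F=0$. A point $z$ contributes to $d(r)$ for some $r\ge r_0$ only if $|z|\ge r_0/2$, and then $K|z|\ge2$. The radii $r$ to which it contributes satisfy
\[
(K|z|)^{1/7}\le Kr\le2K|z|\le(K|z|)^2 .
\]
Their measure with respect to $dr/(r\ln(Kr))$ is therefore at most $\ln14$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int_{r_0}^\infty d(r)\,\frac{dr}{r\ln(Kr)}\le(\ln14)\,D(r_0/2,\infty).
\end{equation}
Squaring \eqref{local} and integrating gives the first inequality in \eqref{hardy}. The second follows from Lemma~\ref{lem-GKR} and $KR\ge1$. To obtain \eqref{loglog}, restrict the integral to $[4R,r]$ and bound $N$ from below by its minimum there.
\end{proof}

\section{The limiting velocity for zero total force}\label{sec-limit}

If $\F=0$, then \eqref{local} shows that a Leray solution tends either to $\we_\infty$ or to zero. This alternative can also be read off from \cite[Section 6]{GKR}. The next theorem shows that the second case is already visible in an explicit disk.

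\begin{theorem}\label{th-limit}
There is a universal $C_1$ with the following property. Let $\F=0$ and $\eta>0$, and put
\[
r_0=\max\{4R,\ C_1/\eta\},\qquad n=\lceil C_1K^2/\eta^2\rceil,\qquad R_\eta=K^{-1}(Kr_0)^{8^n}.
\]
If $\max_{S_r}|\we|\ge\eta$ for all $r\in[r_0,R_\eta]$, then $\we(z)\to\we_\infty$ as $|z|\to\infty$. Moreover, $|\we(z)-\we_\infty|\le\eta/2$ for $|z|\ge R_\eta$.
\end{theorem}

\begin{proof}
Put $r_j=K^{-1}(Kr_0)^{8^j}$. The annuli that define $d(r_0),\dots,d(r_{n-1})$ are disjoint. Hence some $j<n$ has
\[
d(r_j)\le K^2/n\le\eta^2/C_1 .
\]
If $C_1$ is large, Lemma~\ref{lem-first}(b) gives $|\bar\we(r_j)|\ge\eta/2$, and \eqref{strict} holds at $r_j$. By Lemma~\ref{lem-tail},
\[
D(r_j,\infty)+|\bar\we(r_j)-\we_\infty|^2\le C\eta^2/C_1 .
\]
Increasing $C_1$ and using both parts of Lemma~\ref{lem-first}, we get
\[
|\bar\we(r_j)-\we_\infty|\le\eta/4,\qquad |\we(z)-\bar\we(r_j)|\le\eta/4\quad\text{for }|z|\ge2r_j .
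\]
Thus $|\we-\we_\infty|\le\eta/2$ and $|\we|\ge\eta/4$ for $|z|\ge R_\eta$. Since $N(r)\to0$ by \eqref{local}, the lower bound forces $\we\to\we_\infty$.
\end{proof}

\section{Arbitrary $D$-solutions in exterior domains}\label{sec-ext}

We now drop the assumption that the solution comes from invading domains. Let $\we$ be a solution in $\Omega_{R,\infty}$ with $D(R,\infty)<\infty$. Recall that zero flux is part of our convention. By \eqref{E-mono}, the limit $E_\infty=\lim_{r\to\infty}E(r)$ exists, and
\begin{equation}\label{defect}
E(r)=D(r,\infty)+E_\infty .
\end{equation}
For a solution vanishing at infinity, the energy equality is the statement $E_\infty=0$. It is not known in general.

\begin{theorem}\label{th-ext}
Suppose that $\we(z)\to0$ as $|z|\to\infty$, and that $\F=0$ or $E_\infty\ne0$. Then
\begin{equation}\label{ext}
\int_{R+2}^\infty\ \max_{S_r}|\we|^2\,\frac{dr}{r\ln r}<\infty .
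\end{equation}
\end{theorem}

\begin{proof}
For large $r$ put $m=|\bar\we(r)|\le1$ and $d(r)=D(r/2,r^7)$. We claim that
\begin{equation}\label{claim}
m\le C\bigl(r^{-1}+\sqrt{d(r)}\bigr)\qquad\text{for all large }r .
\end{equation}
This is clear unless $mr\ge\Lambda_0$ and $d(r)\le\e_0m^2$. In that case Theorem~\ref{th-basic} applies with $\rho=r$ and $\sigma=r^7$, and gives
\[
|E(r)|\le C\bigl(|\F|\,m+d(r)\bigr).
\]
The right side tends to zero as $r\to\infty$. So if $E_\infty\ne0$, this case does not occur for large $r$. If $E_\infty=0$, then $\F=0$ by hypothesis, and \eqref{defect} gives $D(r,\infty)\le Cd(r)$. Lemma~\ref{lem-first}(a), with the outer radius tending to infinity, then yields $m\le C\sqrt{d(r)}$. This proves \eqref{claim}.

By Lemma~\ref{lem-first}(b), the bound \eqref{claim} also holds for $\max_{S_r}|\we|$. The computation \eqref{fubini}, with $K=1$, completes the proof.
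\end{proof}

\begin{corollary}\label{cor-obs}
Let $\Omega$ be a smooth exterior domain. Let $\we$ be a $D$-solution of the unforced system in $\Omega$ that vanishes on $\partial\Omega$ and at infinity. Then \eqref{ext} holds for any $R$ with $\R^2\setminus\Omega\subset B_R$. In particular, at any Reynolds number, a Leray solution of the obstacle problem either has a nonzero limit or satisfies \eqref{ext}.
\end{corollary}

\begin{proof}
The flux is zero by the boundary condition. Testing the equation with $\we$ in $\Omega\cap B_r$ gives $E(r)=-\int_{\Omega\cap B_r}|\nabla\we|^2$. Hence either $\we\equiv0$, or $E_\infty<0$ and Theorem~\ref{th-ext} applies.
\end{proof}

\end{document}
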